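\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}
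\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sP}{\mathsf{P}}\newcommand{\rH}{\mathrm{H}}\newcommand{\ii}{\mathfrak{i}}
\newcommand{\bv}{\overline{v}}\newcommand{\wM}{\widetilde{M}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\FE}{FE}

\begin{document}

\title[Moduli spaces in singular K3 categories]{Moduli spaces of stable objects in singular K3 categories and their birational geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F08 (Primary); 14D20, 14J42, 14E30 (Secondary)}
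\keywords{Stability conditions, Singular K3 surfaces, Kuznetsov components, Symplectic varieties, Minimal model program}

\begin{abstract}
We extend the theory of Mukai, Yoshioka, and Bayer--Macr\`i to K3 surfaces with arbitrary ADE singularities and to Kuznetsov components of one-nodal cubic fourfolds. For a primitive class and a generic stability condition, we decide when the moduli space is non-empty and prove that it is irreducible. In dimension at least four, it is homeomorphic to its normalization, which is a projective symplectic variety with a modular symplectic resolution.

We compute the second cohomology and the nef cone of this variety, and we show that every big movable divisor on it becomes semiample after a change of stability condition. We also identify the limits of hyper-K\"ahler moduli spaces when a K3 surface acquires ADE singularities. This answers a question of Liu--Mao for primitive classes.
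\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By work of Mukai, O'Grady, and Yoshioka (see \cite{Yos01}), moduli spaces of stable sheaves on a K3 surface are hyper-K\"ahler manifolds whose periods can be read off from the Mukai lattice. Using Bridgeland's stability conditions \cite{Bri08}, Bayer--Macr\`i \cite{BM14a,BM14b} show that their birational geometry is modular as well: every minimal model is again a moduli space of stable objects.

On singular surfaces, stability conditions are constructed by Langer \cite{Lan24}. Liu--Mao \cite{LM26} develop tilt-stability on singular schemes and in families, and obtain proper moduli spaces. One of their goals is the corrected Bayer--Macr\`i--Toda inequality, which is now known for smooth varieties in characteristic zero \cite{LLPZ26}. In their introduction they also ask whether the theory of Bayer--Macr\`i extends to singular symplectic surfaces, and how hyper-K\"ahler moduli spaces degenerate to moduli spaces on singular fibers.

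The usual arguments break down at the first step. A stable object on a singular surface need not be perfect, so Serre duality and the Euler pairing are unavailable, and its deformations may be obstructed. In this paper, we prove the following.

\begin{itemize}
\item Normalized moduli spaces on singular K3 surfaces, and in Kuznetsov components of nodal cubic fourfolds, are symplectic varieties whose invariants are determined by a lattice.
\item Their minimal model program is realized by varying the stability condition.
\item For surfaces, they are the limits of the moduli spaces on a smoothing.
\end{itemize}

\subsection{Moduli spaces}
Let $\cD$ be one of the following categories over $\CC$.
\begin{enumerate}[(I)]
\item $\cD=\Db(Y)$, where $Y$ is a projective surface with ADE singularities whose minimal resolution $X$ is a K3 surface.
\item $\cD=\langle \cO_Y,\cO_Y(1),\cO_Y(2)\rangle^{\perp}\subset\Db(Y)$, where $Y$ is a cubic fourfold whose only singularity is a node. Here, $X$ is the K3 surface of lines through the node.
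\end{enumerate}
In both cases, $\cD$ is the quotient of $\Db(X)$ by spherical objects $T_1,\dots,T_m$. Their Mukai vectors $s_i$ are the simple roots of a negative definite root lattice $R$ in the algebraic Mukai lattice $\Lambda$ of $X$. Objects of $\cD$ therefore have classes in $\Lambda/R$. In case (I), the class of $F$ is $(\rk F,c_1(F),\chi(F)-\rk F)\in\ZZ\oplus\mathrm{Cl}(Y)\oplus\ZZ$.

We say $\bv\in\Lambda/R$ is \emph{primitive} if it is primitive modulo torsion. Every $\bv$ has a unique lift $v\in\Lambda$ with $(v,\delta)\in\{0,1\}$ for all positive roots $\delta$ of $R$, which we call the \emph{minuscule lift}.

In Section~\ref{sec:stab}, we construct a class of \emph{distinguished} stability conditions on $\cD$. In case (I), it contains the tilt-stability conditions $\sigma_{\beta,\omega}$ of \cite{Lan24,LM26} with $\beta,\omega$ rational and $\omega^2>2$. The notion of a $\bv$-generic stability condition is given in Definition~\ref{def:generic}.

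\begin{theorem}[{Theorem~\ref{thm:moduli}}]\label{intro:moduli}
Let $\bv$ be primitive with minuscule lift $v$, and let $\sigma$ be a $\bv$-generic distinguished stability condition. Then the moduli space $M_\sigma(\bv)$ is a proper algebraic space. It is non-empty if and only if $v^2\geq-2$, and then it is irreducible of dimension $v^2+2$. If $v^2>0$, its normalization $M^\nu_\sigma(\bv)$ has the following properties.
\begin{enumerate}
\item The map $M^\nu_\sigma(\bv)\to M_\sigma(\bv)$ is a homeomorphism.
\item $M^\nu_\sigma(\bv)$ is a projective primitive symplectic variety, and it has a symplectic resolution by a moduli space of stable objects of class $v$ on $X$.
\item There is a Hodge isometry
$\rH^2(M^\nu_\sigma(\bv),\QQ)\cong v^\perp\cap R^\perp\subset\rH^*(X,\QQ)$.
In particular, $b_2=23-m$.
\item $M^\nu_\sigma(\bv)$ is $\QQ$-factorial if and only if $v\in R^\perp$.
\end{enumerate}
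\end{theorem}

In case (I), the condition $v\in R^\perp$ says that $c_1(\bv)$ is Cartier. When it fails, no object in the moduli space is perfect.

\subsection{Birational geometry}
Set $V\coloneqq v^\perp\cap R^\perp\subset\Lambda_\RR$. By Theorem~\ref{intro:moduli}(c), this is the real N\'eron--Severi space of $M\coloneqq M^\nu_\sigma(\bv)$.

\begin{theorem}[{Theorem~\ref{thm:mmp}, simplified version}]\label{intro:mmp}
Assume $v^2>0$, and let $\tau$ range over $\bv$-generic distinguished stability conditions.
\begin{enumerate}
\item The nef cone of $M$ is a closed chamber of the positive cone of $V$, for the hyperplanes $a^\perp$ with $a\in\Lambda\setminus(\QQ v+R_\QQ)$, $a^2\geq-2$, and $0\leq(a,v)\leq v^2/2$.
\item All the varieties $M^\nu_\tau(\bv)$ are birational.
\item For every big and movable $\QQ$-Cartier divisor $D$ on $M$, there are $\tau$ and an isomorphism in codimension one $M\dashrightarrow M^\nu_\tau(\bv)$ under which $D$ becomes semiample.
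\item Every normal projective variety that is isomorphic to $M$ in codimension one, with the same $\QQ$-Cartier divisors, is isomorphic to some $M^\nu_\tau(\bv)$.
\item Some $M^\nu_\tau(\bv)$ has a Lagrangian fibration if and only if $V$ contains a non-zero rational isotropic vector.
\end{enumerate}
\end{theorem}

\subsection{Degenerations}
Our last result concerns the relative moduli spaces of \cite{LM26}.

\begin{theorem}[{Theorem~\ref{thm:degeneration}, simplified version}]\label{intro:deg}
Let $\cY\to B$ be a polarized one-parameter smoothing of a surface $Y=\cY_0$ as in \emph{(I)}, with tilt-stability conditions $\sigma_t$ on the fibers. Let $v_t=(r,c_1(\cL_t),s)$ for a line bundle $\cL$ on $\cY$. Assume that $v_t^2>0$, that $\bv_0$ is primitive, and that $\sigma_0$ is $\bv_0$-generic. Then, \'etale locally around $0$, the hyper-K\"ahler manifolds of $\sigma_t$-stable objects of class $v_t$ form a flat proper family with central fiber $M^\nu_{\sigma_0}(\bv_0)$.
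\end{theorem}

\begin{remark}
Our results stop short of a complete theory in three respects. We do not prove that $M_\sigma(\bv)$ is reduced or normal. We only treat primitive classes and rational stability conditions. Theorem~\ref{intro:deg} is not proved for cubic fourfolds, where it would need stability conditions relative to a family with a singular fiber.
\end{remark}

\subsection*{Related work}
The closest work is the recent preprint \cite{PSS26} on moduli spaces of semistable sheaves on the surfaces in (I). It may overlap with Theorem~\ref{intro:moduli} at large volume, and we claim no priority for statements about sheaves.

Stability conditions on an ADE surface and on its resolution are compared by Chou \cite{Cho24,Cho26}; see also \cite{Vil25}. Lemma~\ref{lem:lift} and Proposition~\ref{prop:surface} are variants of these constructions, and the idea of passing to a quotient by massless objects is developed in \cite{BPPW}. The local model for Theorem~\ref{intro:moduli} is the description of Hilbert schemes of ADE surfaces by quiver varieties \cite{CGGS21,CY26}. The Brill--Noether arguments in Section~\ref{sec:lift} follow Markman \cite{Mar01} and Yoshioka \cite{Yos10}, after Nakajima \cite{Nak94}. We use the theorems of Bayer--Macr\`i on $X$ as an input and do not reprove them.

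\subsection*{Organization}
Section~\ref{sec:pre} recalls the smooth theory. In Section~\ref{sec:stab}, we fix a setup covering both (I) and (II) and construct stability conditions in it. Section~\ref{sec:lift} describes all lifts of a stable object to $X$. Theorems~\ref{intro:moduli} and \ref{intro:mmp} are proved in this setup in Sections~\ref{sec:moduli} and \ref{sec:mmp}. In Section~\ref{sec:examples}, we verify the setup for (I) and (II) and prove Theorem~\ref{intro:deg}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and conventions}
\begin{itemize}
\item We work over $\CC$, and all functors are derived. A \emph{heart} is the heart of a bounded t-structure.
\item Stability conditions satisfy the support property. We call one \emph{rational} if its central charge takes values in $\QQ[\ii]$. Its heart is then Noetherian \cite[Proposition 5.0.1]{AP06}. Conversely, a rational stability function on a Noetherian heart has the Harder--Narasimhan property \cite[Proposition 4.10]{MS17}.
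\item $X$ is a projective K3 surface, and $\Lambda=\ZZ\oplus\NS(X)\oplus\ZZ$ carries the Mukai pairing, of signature $(2,\rho(X))$. A \emph{root} is a vector of square $-2$. If $E$ lies in a heart and $\End(E)=\CC$, then $v(E)^2\geq-2$ by Serre duality.
\item For $\Omega\in\Lambda_\CC$, we set $Z_\Omega\coloneqq(\Omega,-)$. Among the $\Omega$ whose real and imaginary parts span a positive plane, $\sP^+(X)$ is the component containing $e^{\ii\omega}$ for $\omega$ ample. The subset $\sP_0^+(X)$ consists of those $\Omega$ that are orthogonal to no root.
\end{itemize}

\begin{lemma}\label{lem:lattice}
For every compact set $K\subset\sP^+(X)$, there is $C>0$ such that
$\|u\|\leq C(|Z_\Omega(u)|+1)$ for all $\Omega\in K$ and all $u\in\Lambda$ with $u^2\geq-2$. If $\Omega$ is rational, then $\|u\|\leq C'|Z_\Omega(u)|$ for some $C'$ and all such $u$ with $Z_\Omega(u)\neq0$.
\end{lemma}

\begin{proof}
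Write $u=u_++u_-$ with respect to the positive plane of $\Omega$ and its negative definite complement. Then $-u_-^2\leq u_+^2+2$, which gives the first claim. The second follows because $Z_\Omega(\Lambda)$ is discrete.
\end{proof}

\subsection{Smooth K3 surfaces}
We write $\Coh^{\beta,\omega}$ for the tilt of the category of coherent sheaves at the slope $\mu_\omega=\beta.\omega$. For $Z=Z_{e^{\beta+\ii\omega}}$ and $u=(r,c,s)$, we have
\begin{equation}\label{eq:charge}
\Im Z(u)=\omega.(c-r\beta),\qquad 2r\Re Z(u)=u^2-(c-r\beta)^2+r^2\omega^2 .
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1, Sections 6, 10, 11]{Bri08}}]\label{thm:bridgeland}
There is a connected component $\Stab^\dagger(X)$ of the space of stability conditions such that:
\begin{enumerate}
\item the central charge gives a covering map $\Stab^\dagger(X)\to\sP_0^+(X)$;
\item it contains every stability condition with central charge in $\sP^+_0(X)$ for which all skyscraper sheaves are stable of the same phase;
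\item it contains $(\Coh^{\beta,\omega}(X),Z_{e^{\beta+\ii\omega}})$ if $\omega$ is ample and no root of positive rank has central charge in $\RR_{\leq0}$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite{Yos01}, \cite[Theorems 1.3, 4.1, 6.8, 6.10]{BM14a}, \cite[Theorems 1.5, 12.1]{BM14b}}]\label{thm:bm}
Let $u\in\Lambda$ be primitive, and let $\tau\in\Stab^\dagger(X)$ have no strictly semistable objects of class $u$. The moduli space $N=M_\tau(u)$ is non-empty if and only if $u^2\geq-2$. In that case it is smooth, projective, and irreducible of dimension $u^2+2$. If $u^2>0$, then $N$ is hyper-K\"ahler and the following hold.
\begin{enumerate}
\item There is a Hodge isometry $\theta$ from $u^\perp\subset\rH^*(X,\ZZ)$ to $\rH^2(N,\ZZ)$. For a family $\cE$ over a smooth projective curve $C$, we have $\theta(a).C=\pm(a,v(p_{X*}\cE))$.
\item Suppose that the objects of $N$ are semistable of one phase for some stability condition with central charge $Z_\Omega$. Then $\theta(\Im(-\Omega/Z_\Omega(u)))$ is nef, and it vanishes exactly on the curves whose general objects are S-equivalent for that stability condition.
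\item The nef cone is a closed chamber of the positive cone, for the hyperplanes $\theta(u^\perp\cap a^\perp)$ with $a\in\Lambda$, $a^2\geq-2$, and $0\leq(a,u)\leq u^2/2$.
\item Every non-zero nef isotropic integral class defines a Lagrangian fibration.
\end{enumerate}
\end{theorem}

For a projective hyper-K\"ahler manifold $N$, let $\FE(N)$ be the set of classes in the positive cone that pair non-negatively with every prime divisor. It is preserved by birational maps. Let $W_{\mathrm{Exc}}(N)$ be the group generated by reflections in prime divisors of negative square.

\begin{theorem}[{\cite[Theorems 1.6, 6.18, 9.8]{Mar11}}]\label{thm:markman}
The set $\FE(N)$ meets every $W_{\mathrm{Exc}}(N)$-orbit in the positive cone exactly once. Let $N_1,N_2$ be moduli spaces as in Theorem~\ref{thm:bm} for the same $u$ with $u^2>0$. If $\theta_1\theta_2^{-1}$ preserves the positive cones, then $\theta_1\theta_2^{-1}=r\circ g_*$ for some $r\in W_{\mathrm{Exc}}(N_1)$ and some birational map $g\colon N_2\dashrightarrow N_1$.
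\end{theorem}

\section{Stability conditions on singular K3 categories}\label{sec:stab}

\begin{Setup}\label{setup}
Let $Y$ be a projective variety, and let $\cD\subset\Db(Y)$ be an admissible subcategory of finite cohomological amplitude. Let $q\colon\Db(X)\to\cD$ be a Fourier--Mukai functor. We assume:
\begin{enumerate}[(Q1)]
\item $q$ is a Verdier localization whose kernel $\cK$ is generated by spherical objects $T_1,\dots,T_m$. Their extension closure $\cN$ is equivalent to $\operatorname{mod}\Pi$, where $\Pi$ is the preprojective algebra of a disjoint union of ADE diagrams, and the $T_i$ are the simple modules.
\end{enumerate}
Let $s_i\coloneqq v(T_i)$ and let $R$ be their span. We fix a linear form $\eta\colon\Lambda\to\QQ$ with $\eta(s_i)=-1$ for all $i$, and we set
\[\sP\coloneqq\{\Omega\in\sP^+(X)\cap R^\perp_\CC\colon\text{every root orthogonal to }\Omega\text{ lies in }R\}.\]
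For a rational $\Omega\in\sP$, a heart $\cA\subset\Db(X)$ is \emph{$\Omega$-adapted} if it contains all $T_i$ and $(\cA,Z_\Omega+\epsilon\eta)\in\Stab^\dagger(X)$ for all small rational $\epsilon>0$. We further assume:
\begin{enumerate}[(Q1),start=2]
\item Some rational $\Omega\in\sP$ has an adapted heart.
\item For every $a\in R^\perp_\QQ$, there is a rational combination $P$ of classes of perfect complexes on $Y$ with $(a,v(-))=\chi(P,q(-))$.
\end{enumerate}
\end{Setup}

By Serre duality, $-(s_i,s_j)$ is the Cartan matrix of the diagram. Hence the $s_i$ are simple roots of the negative definite lattice $R$, and $|\eta(\delta)|\geq1$ for each root $\delta\in R$. Condition (Q3) is not used before Section~\ref{sec:moduli}.

\subsection{Lifting hearts}
We call a heart $\cB\subset\Db(X)$ \emph{compatible} if it contains $\cN$ as a Serre subcategory. In this case, $q(\cB)$ is a heart in $\cD$ and is equivalent to the Serre quotient $\cB/\cN$ \cite[Proposition 2.20]{AGH19}. In particular, objects of $q(\cB)$ lift to $\cB$, and subobjects of $qE$ lift to subobjects of $E$. An \emph{$\cN$-subobject} or \emph{$\cN$-quotient} is a non-zero subobject or quotient that lies in $\cN$.

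\begin{lemma}\label{lem:serre}
Let $\cB$ be a compatible heart.
\begin{enumerate}
\item For each $E\in\cB$, the $\cN$-subobjects and $\cN$-quotients of $E$ have bounded length.
\item Each $F\in q(\cB)$ has a unique lift $F_{\min}$ with no $\cN$-subobject and no $\cN$-quotient, and $\End(F_{\min})=\End(F)$. If $F\subset qE$ and $E$ has no $\cN$-subobject, then $F_{\min}\subset E$.
\item For every torsion pair $(\cT,\cF)$ in $q(\cB)$, the tilts $\langle\cF[1],\cT\rangle$ and $\langle\cF,\cT[-1]\rangle$ are images of compatible hearts.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Pi$ is finite-dimensional, $\cN$ has a projective generator $P$ and an injective cogenerator $I$. The lengths in (a) are bounded by $\hom(P,E)$ and $\hom(E,I)$. In particular, $E$ has a largest subobject and a largest quotient in $\cN$.

For (b), take any lift, pass to the kernel of its largest quotient in $\cN$, and divide by the largest subobject in $\cN$. If $E$ has no $\cN$-quotient and $E'$ has no $\cN$-subobject, then $\Hom(E,E')=\Hom(qE,qE')$ by the definition of the Serre quotient. This gives the remaining claims.

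For (c), both of the following are torsion pairs in $\cB$ by (a):
\[\big(q^{-1}\cT,\ \{E\in q^{-1}\cF\colon\Hom(\cN,E)=0\}\big),\qquad
\big(\{E\in q^{-1}\cT\colon\Hom(E,\cN)=0\},\ q^{-1}\cF\big).\]
We tilt at each pair so that the part containing $\cN$ is not shifted. On the resulting heart, $q$ is exact with kernel $\cN$, and its image is the required tilt.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $\cB$ be a compatible heart, and let $\Omega\in\sP^+(X)\cap R^\perp_\CC$ be rational. If $(q(\cB),Z_\Omega)$ is a stability condition on $\cD$, then $(\cB,Z_\Omega+\epsilon\eta)$ is a stability condition on $\Db(X)$ for all small rational $\epsilon>0$.
\end{lemma}

\begin{proof}
Set $Z_\epsilon\coloneqq Z_\Omega+\epsilon\eta$, and let $0\neq E\in\cB$ satisfy $\Im Z_\Omega(E)=0$. Then $qE$ has finite length. So $E$ has a finite filtration whose factors are either some $T_i$, or $F_{\min}$ for a stable object $F$ of phase $1$. We have $Z_\epsilon(T_i)=-\epsilon$. We also have $v(F_{\min})^2\geq-2$ and $Z_\Omega(F)<0$, so $Z_\epsilon(F_{\min})<0$ for small $\epsilon$, uniformly in $F$, by Lemma~\ref{lem:lattice}. Thus $Z_\epsilon$ is a stability function.

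The heart $q(\cB)$ is Noetherian. For a chain $E_1\subset E_2\subset\dots\subset E$, we may therefore assume that $E_k/E_1\in\cN$ for all $k$. The chain then stabilizes by Lemma~\ref{lem:serre}(a). Hence $\cB$ is Noetherian, and Harder--Narasimhan filtrations exist. Stable objects have square at least $-2$, so Lemma~\ref{lem:lattice} for $Z_\epsilon$ gives the support property.
\end{proof}

\subsection{Distinguished stability conditions}

\begin{proposition}\label{prop:distinguished}
Every rational $\Omega\in\sP$ has an adapted heart. Any such heart $\cA$ is compatible, and $(q(\cA),Z_\Omega)$ is a stability condition on $\cD$ with respect to $\Lambda/R$.
\end{proposition}

We call the stability conditions obtained in this way \emph{distinguished}.

\begin{proof}
\textbf{Step 1.} We prove the existence of adapted hearts. The set $\sP$ is the complement of a locally finite union of complex hyperplanes in a connected open subset of $R^\perp_\CC$, so it is connected. Choose a path $\Omega_t\in\sP$ from the vector $\Omega_0$ in (Q2) to $\Omega_1=\Omega$.

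Let $u\neq0$ satisfy $u^2\geq-2$. If $u$ is not a root of $R$, then $Z_{\Omega_t}(u)$ never vanishes. By Lemma~\ref{lem:lattice}, there is $c>0$ with $|Z_{\Omega_t}(u)|\geq c\|u\|$ for all such $u$ and all $t$. Since $|\eta|\geq1$ on the roots of $R$, for all small $\epsilon>0$ we obtain
\begin{equation}\label{eq:mass}
|(Z_{\Omega_t}+\epsilon\eta)(u)|\geq\epsilon\qquad\text{for all }t\text{ and all }u\neq0\text{ with }u^2\geq-2.
\end{equation}
Thus $Z_{\Omega_t}+\epsilon\eta$ is a path in $\sP_0^+(X)$. It lifts to $\Stab^\dagger(X)$ by Theorem~\ref{thm:bridgeland}(a), starting from the heart in (Q2).

Along this path, $T_i$ has central charge $-\epsilon$, so it is never strictly semistable by \eqref{eq:mass}. Stability is open and semistability is closed, hence $T_i$ remains stable of phase $1$. At $t=1$, we may decrease $\epsilon$ without leaving $\sP_0^+(X)$. This fixes the imaginary part of the central charge, and therefore the heart. So this heart is $\Omega$-adapted.

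\textbf{Step 2.} Let $\cA$ be $\Omega$-adapted. Its objects with $\Im Z_\Omega=0$ form a Serre subcategory of finite length. Let $E$ be a simple object of it, with class $u$. Letting $\epsilon\to0$, we get $Z_\Omega(u)\leq0$. If equality holds, then $u$ is a root of $R$ with $\eta(u)<0$, that is, a positive root. In particular, each $T_i$ is simple. Moreover, $(u,s_i)<0$ for some $i$, so $\Hom(T_i,E)$ or $\Hom(E,T_i)$ is non-zero, and $E\cong T_i$.

It follows that $\cN=\{E\in\cA\colon Z_\Omega(E)=0\}$ is a Serre subcategory, and that $Z_\Omega$ is a rational stability function on the Noetherian category $\cA/\cN$. If $F$ is stable, then $v(F_{\min})^2\geq-2$, so the support property follows from Lemma~\ref{lem:lattice}.
\end{proof}

From now on, we fix a primitive class $\bv\in\Lambda/R$. The map $u\mapsto(u,-)|_R$ identifies the lifts of $\bv$ with a coset of the root lattice in the weight lattice. Such a coset contains exactly one dominant weight that is zero or minuscule \cite[VIII, \S7.3]{Bou}. This gives the minuscule lift $v$.

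\begin{definition}\label{def:generic}
A distinguished stability condition $\sigma=(q(\cA),Z_\Omega)$ is \emph{$\bv$-generic} if $\Im Z_\Omega(\bv)>0$, and every semistable object whose class equals $\bv$ modulo torsion is stable. We then set
\[w_\sigma\coloneqq\Im\big(-\Omega/Z_\Omega(v)\big)\in V\coloneqq v^\perp\cap R^\perp\subset\Lambda_\RR .\]
\end{definition}

Assume $v^2>0$. The projection $v'$ of $v$ to $R^\perp_\QQ$ has $v'^2\geq v^2>0$. So $V$ is hyperbolic, and $Z_\Omega(v)\neq0$ for every $\Omega$ in the connected set $\sP^+(X)\cap R_\CC^\perp$. The vectors $\Im(-\Omega/Z_\Omega(v))$ therefore lie in one component $V^+$ of $\{w\in V\colon w^2>0\}$.

\begin{lemma}\label{lem:generic}
If $v^2>0$, then the vectors $w_\sigma$ for $\bv$-generic $\sigma$ are dense in $V^+$.
\end{lemma}

\begin{proof}
Given $w\in V^+$, set $\Omega=-v'/v'^2+\ii w$, so that $\Im(-\Omega/Z_\Omega(v))=w$. Its conjugate gives $-w$, hence it is $\Omega$ that lies in $\sP^+(X)$. After multiplying by a complex scalar, we may assume $\Im Z_\Omega(v)>0$.

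By Lemma~\ref{lem:lattice}, only finitely many $u$ satisfy $u^2\geq-2$ and $|Z_{\Omega'}(u)|\leq|Z_{\Omega'}(v)|$ for some $\Omega'$ near $\Omega$. We can thus choose a rational $\Omega'\in\sP$, arbitrarily close to $\Omega$, such that $Z_{\Omega'}(u)/Z_{\Omega'}(v)\notin\RR$ for all these $u$ outside $\QQ v+R_\QQ$. Take any distinguished $\sigma$ with central charge $Z_{\Omega'}$.

Suppose that $G$ is a stable factor of a strictly semistable object of class $\bv$ modulo torsion. Then $v(G_{\min})\in\QQ v+R_\QQ$. So $G$ has class $t\bv$ modulo torsion with $0<t<1$, which contradicts primitivity.
\end{proof}

\section{Lifting stable objects}\label{sec:lift}

We fix a $\bv$-generic stability condition $\sigma=(q(\cA),Z)$, and we let $\phi\in(0,1)$ be the phase of $Z(\bv)$. For any lift $u\in\Lambda$ of $\bv$, we set
\[\wM(u)\coloneqq\{E\in\cA\colon v(E)=u,\ qE\text{ is }\sigma\text{-stable},\ \Hom(\cN,E)=0\}.\]

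\begin{proposition}\label{prop:compare}
Let $\sigma_\epsilon\coloneqq(\cA,Z+\epsilon\eta)$ with $\epsilon>0$ small and rational. An object of $\cA$ of class $u$ is $\sigma_\epsilon$-semistable if and only if it is $\sigma_\epsilon$-stable, if and only if it lies in $\wM(u)$. In particular, Theorem~\ref{thm:bm} applies to $\wM(u)=M_{\sigma_\epsilon}(u)$.
\end{proposition}

\begin{proof}
Since $Z(\Lambda)$ is discrete, there is $c>0$ with the following property: a non-zero value of $Z$ in the strip $0\leq\Im z\leq\Im Z(u)$ either has phase $\phi$, or has phase differing from $\phi$ by at least $c$. By Lemma~\ref{lem:lattice}, for small $\epsilon$, replacing $Z$ by $Z+\epsilon\eta$ changes phases by less than $c/2$, both for $u$ and for every class of square at least $-2$ on which $Z$ is non-zero.

Let $E$ be $\sigma_\epsilon$-semistable of class $u$. Its phase is less than $1$, so it has no $\cN$-subobject. If $qE$ were unstable, it would have a stable subobject $G$ of phase at least $\phi+c$. Then $G_{\min}\subset E$ and $v(G_{\min})^2\geq-2$, so $G_{\min}$ would destabilize $E$. Hence $qE$ is semistable, and so it is stable.

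Conversely, suppose that $E\in\wM(u)$ is not $\sigma_\epsilon$-stable. Then it has a $\sigma_\epsilon$-stable proper subobject $G$ whose phase is at least that of $E$. We have $qG\neq0$. We also have $qG\neq qE$, since otherwise $E/G\in\cN$ would have phase $1$. As $qE$ is stable, $qG$ has phase at most $\phi-c$. This contradicts the choice of $\epsilon$.
\end{proof}

For $E\in\wM(u)$, Riemann--Roch and Serre duality give
\begin{equation}\label{eq:ext}
\ext^1(T_i,E)=(u,s_i)+\hom(E,T_i).
\end{equation}
We use two operations, neither of which changes $qE$.
\begin{itemize}
\item A $j$-dimensional subspace of $\Ext^1(T_i,E)$ defines an extension of $T_i^{\oplus j}$ by $E$. It has no $\cN$-subobject, so it lies in $\wM(u+js_i)$.
\item A $j$-dimensional subspace of $\Hom(E,T_i)$ defines a surjection $E\to T_i^{\oplus j}$, whose kernel lies in $\wM(u-js_i)$.
\end{itemize}

The class of $F_{\min}$ varies with $F$. The next result shows that the single class $v$ nevertheless reaches every stable object.

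\begin{proposition}\label{prop:fibers}
For every $\sigma$-stable $F\in q(\cA)$ of class $\bv$, the set $\{E\in\wM(v)\colon qE\cong F\}$ is non-empty and connected.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $\Sigma$ be the set of classes of lifts of $F$ that have no $\cN$-subobject. It contains $v(F_{\min})$. By \eqref{eq:ext} and the two operations, if $u\in\Sigma$, then $u+js_i\in\Sigma$ for every integer $j$ between $0$ and $(u,s_i)$. So $\Sigma$ is invariant under the Weyl group of $R$, and the same property holds with $s_i$ replaced by any root $\delta\in R$.

Choose $u\in\Sigma$ of maximal square with $(u,s_i)\geq0$ for all $i$. If $(u,\delta)\geq2$ for a root $\delta$, then $u+\delta\in\Sigma$ has larger square. Hence $u=v$, and the set is non-empty.

\textbf{Step 2.} For $N\in\cN$, we have $\Hom(N,F_{\min})=0$ and $\Ext^2(N,F_{\min})=\Hom(F_{\min},N)^*=0$. So the functor $\Ext^1(-,F_{\min})$ is exact on $\cN$, and it is represented by an injective $\Pi$-module $I$. The universal extension
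\[0\to F_{\min}\to\widehat F\to I\to0\]
has no $\cN$-subobject.

Let $E\in\wM(v)$ be a lift of $F$. By Lemma~\ref{lem:serre}(b), it is an extension of some $N\in\cN$ by $F_{\min}$. The kernel of the classifying map $N\to I$ lifts to a subobject of $E$, so it is zero. Thus the lifts in $\wM(v)$ are exactly the preimages in $\widehat F$ of the submodules $N\subset I$ of class $v-v(F_{\min})$.

This construction works in families. Indeed, the projective generator $P$ of $\cN$ has no negative self-extensions, so the action of $\Pi$ on it lifts to the dg level, and the embedding of $\operatorname{mod}\Pi$ is given by $P\otimes_\Pi-$. Our set is therefore the image of a quiver Grassmannian of $I$ under a morphism to $\wM(v)$.

By \cite[Theorem 4.4]{ST11}, a quiver Grassmannian of an injective $\Pi$-module is homeomorphic to the central fiber of a Nakajima quiver variety. The central fiber is homotopy equivalent to the quiver variety \cite[Corollary 5.5]{Nak94}, which is connected \cite[Section 1]{CB01}.
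\end{proof}

Set $k_i\coloneqq(v,s_i)\in\{0,1\}$. Let $B_i\subset\wM(v)$ be the closed locus where $\Hom(E,T_i)\neq0$, and let $\wM^\circ$ be the complement of $\bigcup_iB_i$.

\begin{lemma}\label{lem:bn}
Assume $v^2\geq-2$.
\begin{enumerate}
\item $B_i$ has codimension at least $1+k_i$, and it has at most one divisorial component.
\item If $E\in\wM^\circ$, then $E$ is the only lift of $qE$ in $\wM(v)$.
\item If $v\in R^\perp$ and $E\in\wM^\circ$, then $qE$ is perfect, and $\chi(qE,qG)=\chi(E,G)$ for all $G\in\Db(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hom(E,T_i)=j>0$, and let $E'\in\wM(v-js_i)$ be the kernel of $E\to T_i^{\oplus j}$. Since $\Ext^1(T_i,T_i)=0$, we have $\Hom(E',T_i)=0$. So $\ext^1(T_i,E')=k_i+2j$ by \eqref{eq:ext}. These $E$ are thus parametrized by a $\mathrm{Gr}(j,k_i+2j)$-bundle over an open subset of $\wM(v-js_i)$. If it is non-empty, this bundle is irreducible of dimension
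\[(v-js_i)^2+2+j(k_i+j)=v^2+2-j(k_i+j).\]
This proves (a). In (b), we have $E=(qE)_{\min}$, so any other lift in $\wM(v)$ contains $E$ with quotient in $\cN$ of class zero.

In (c), \eqref{eq:ext} and Serre duality give $\Hom^*(E,\cK)=0$. Hence $\Hom^*(qE,qG)=\Hom^*(E,G)$ for all $G$. As $\cD$ is admissible, $\Hom^*(qE,\cO_y)$ is finite-dimensional for every $y\in Y$. So $qE$ is perfect.
\end{proof}

\begin{lemma}\label{lem:positivity}
Assume $v^2>0$. The class $\theta(w_\sigma)$ is nef and big on $\wM(v)$. It vanishes on a curve if and only if the general objects on that curve have isomorphic images under $q$.
\end{lemma}

\begin{proof}
The rotation of $\sigma$ with central charge $Z'\coloneqq-Z/Z(v)$ is rational, and its heart $\cP_\sigma(\phi-1,\phi]$ is a tilt of $q(\cA)$. The second torsion pair in the proof of Lemma~\ref{lem:serre}(c) lifts it to a compatible heart $\cB$, which contains the objects of $\wM(v)$. By Lemma~\ref{lem:lift}, $(\cB,Z'+\epsilon\eta)$ is a stability condition.

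With respect to it, each $E\in\wM(v)$ is semistable of phase $1$. Its stable factors are $(qE)_{\min}$ and copies of the $T_i$, whose multiplicities are determined by $v-v((qE)_{\min})$. So $E$ and $E'$ are S-equivalent if and only if $qE\cong qE'$. We conclude by Theorem~\ref{thm:bm}(b), since $\Im(Z'+\epsilon\eta)=(w_\sigma,-)$ and $w_\sigma^2>0$.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

We keep the notation of Section~\ref{sec:lift}.

\begin{proposition}\label{prop:space}
The $\sigma$-stable objects of class $\bv$ in $q(\cA)$ form a $\mathbb{G}_m$-gerbe over a proper algebraic space $M_\sigma(\bv)$. The functor $q$ induces a surjective morphism $\wM(v)\to M_\sigma(\bv)$ with connected fibers.
\end{proposition}

\begin{proof}
The objects of $\cD$ without negative self-extensions form an algebraic stack, locally of finite type (\cite{Lie06}, \cite[Proposition 9.2]{BLMNPS21}). Let $S$ be its subset of stable objects of phase $\phi$ and class $\bv$ modulo torsion. As $q$ is a Fourier--Mukai functor, it takes families to families. By Proposition~\ref{prop:fibers}, $S$ is the union of the images of finitely many moduli spaces on $X$, so it is constructible.

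\textbf{Step 1.} We show that $S$ is open, following \cite{AP06}. Let $F$ be a family over a smooth affine curve $C$ with $F_0\in S$. By constructibility, it suffices to find infinitely many $t$ with $F_t\in S$. By (Q3), the class of $F_t$ is constant modulo torsion. Since $\sigma$ is $\bv$-generic, it is then enough that $F_t$ lies in the Noetherian heart $\mathcal H\coloneqq\cP_\sigma(\phi-1,\phi]$.

By \cite[Theorem 5.7]{BLMNPS21}, $\mathcal H$ induces a Noetherian $C$-local heart $\mathcal H_C$ on the base change $\cD_C$, and the pushforwards $i_{t*}$ from fibers are t-exact. After shrinking $C$, the point $0$ is cut out by a function $x$. The triangle $F\xrightarrow{x}F\to i_{0*}F_0$ shows that $x$ is surjective on the cohomology object $F^k\in\mathcal H_C$ for $k\neq0$. As $\mathcal H_C$ is Noetherian, $x$ is invertible on $F^k$. Since $\End(F^k)$ is a finite $\cO(C)$-module, $F^k$ vanishes near $0$. So we may assume $F\in\mathcal H_C$.

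The kernels of $x-\lambda$ on $F$ form a direct sum, so they vanish for almost all $\lambda\in\CC$. For general $\lambda$, the cone of $x-\lambda$ is $\bigoplus_{x(t)=\lambda}i_{t*}F_t$, and it lies in $\mathcal H_C$. Hence $F_t\in\mathcal H$ for these $t$.

\textbf{Step 2.} Stable objects are simple, so $S$ is a $\mathbb G_m$-gerbe over an algebraic space of finite type \cite[Corollary 4.3.3]{Lie06}. To check that it is separated, let $F,F'$ be generically isomorphic families over the local ring of a smooth curve. The finite module $\Hom(F,F')$ is non-zero, and its reduction injects into $\Hom(F_0,F_0')$. So some map $F\to F'$ is non-zero on the closed fiber. It is an isomorphism there by stability, and hence it is an isomorphism.

The images of the finitely many moduli spaces on $X$ are therefore proper and closed. They are disjoint, so each is open. One of them is $M_\sigma(\bv)$, and the last claim is Proposition~\ref{prop:fibers}.
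\end{proof}

\begin{theorem}\label{thm:moduli}
The statements of Theorem~\ref{intro:moduli} hold in Setup~\ref{setup}. Moreover, if $v^2>0$, then $\theta(w_\sigma)$ descends to an ample class on $M^\nu_\sigma(\bv)$.
\end{theorem}

\begin{proof}
The morphism $\wM(v)\to M_\sigma(\bv)$ is surjective, and it is generically injective by Lemma~\ref{lem:bn}. So the claims on non-emptiness, irreducibility, and dimension follow from Theorem~\ref{thm:bm}. Assume $v^2>0$, and consider the Stein factorization
\[\wM(v)\xrightarrow{\ f\ }M\longrightarrow M_\sigma(\bv).\]
The space $M$ is normal, and the second map is finite and bijective. In characteristic zero, this means that $M=M^\nu_\sigma(\bv)$, which proves (a).

By the basepoint-free theorem, $\theta(w_\sigma)$ is semiample. By Lemma~\ref{lem:positivity}, the contraction that it defines has the same fibers as $f$, so it coincides with $f$. Hence $M$ is a projective birational contraction of a hyper-K\"ahler manifold, and $\theta(w_\sigma)$ descends to an ample class. This proves (b).

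As $M$ has rational singularities, $f^*$ identifies $\rH^2(M,\QQ)$ with the classes that vanish on all contracted curves, and likewise for divisor classes (\cite[12.1.3, 12.1.4]{KM92}). Transcendental classes vanish on all curves and are orthogonal to $R$. So for (c), it suffices to consider $\theta(a)$ with $a\in v^\perp\subset\Lambda_\QQ$.

Let $\cE$ be the family over the normalization $C$ of a contracted curve. Its image under $q$ is a family of copies of one simple object $F$, so it has the form $F\boxtimes L$ for a line bundle $L$. Hence $v(p_{X*}\cE)\in\ZZ v+R$, and $\theta(a).C=0$ whenever $a\in R^\perp$.

Conversely, we have $(v-s_i)^2=v^2-2k_i-2\geq-2$, so there is an object $E'\in\wM(v-s_i)$. By \eqref{eq:ext}, $\ext^1(T_i,E')\geq2$. A pencil of extensions of $T_i$ by $E'$ gives a contracted curve on which $\theta(a)$ has degree $\pm(a,s_i)$. This proves (c).

By (c), $M$ is $\QQ$-factorial if and only if the $f$-exceptional divisors span a space of dimension $m$. They are contained in $\bigcup_iB_i$. If some $k_i=1$, there are fewer than $m$ of them by Lemma~\ref{lem:bn}(a).

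Suppose instead that all $k_i=0$. The complex $p_{\wM(v)*}\mathcal{H}om(T_i,\cE)$ has rank zero and is acyclic outside $B_i$. Its determinant gives a divisor supported on $B_i$ of class $\pm\theta(s_i)$. The image of $B_i$ in $M_\sigma(\bv)$ lies in the image of $\wM(v-s_i)$, so
\begin{equation}\label{eq:codim}
\dim f(B_i)\leq v^2=\dim M-2 .
\end{equation}
Thus these $m$ independent divisors are exceptional, which proves (d).
\end{proof}

\section{Birational geometry}\label{sec:mmp}

In this section, we assume $v^2>0$. For a $\bv$-generic $\tau$, we write $f_\tau\colon\wM_\tau\to M_\tau\coloneqq M^\nu_\tau(\bv)$ for the resolution constructed above, and $\theta_\tau$ for its Mukai isometry. By Theorem~\ref{thm:moduli}, $\theta_\tau$ identifies $V$ with $\NS(M_\tau)_\RR$. It identifies $V^+$ with the positive cone, because $w_\tau\in V^+$ is ample. We set
\[\Delta\coloneqq\{a\in\Lambda\colon a^2\geq-2,\ 0\leq(a,v)\leq v^2/2\}.\]

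\begin{lemma}\label{lem:nef}
Let $w\neq0$ be a rational vector in the closure of $V^+$, and let $U\subset V^+$ be a non-empty open cone. Then there is a $\bv$-generic $\tau$ such that $w_\tau\in w+U$ and $\theta_\tau(w)$ is nef.
\end{lemma}

\begin{proof}
Fix a closed ball $K\subset U$. The projection to $v^\perp$ of any $a\in\Delta$ has square at least $-N$, where $N\coloneqq2+v^2/4$. Suppose that $(a,w+sy)=0$ for some $y\in K$ and $s>0$. The orthogonal complement of $w+sy$ in $v^\perp$ is negative definite, so the Cauchy--Schwarz inequality gives
\[(a,w)^2\leq N\left(\frac{(w,w+sy)^2}{(w+sy)^2}-w^2\right).\]
The right-hand side tends to $0$ as $s\to0$, uniformly in $y$, whether $w^2>0$ or $w^2=0$. The numbers $(a,w)$ lie in a discrete group. So there is $t>0$ such that $(a,w+sy)=0$ with $0<s\leq t$ forces $(a,w)=0$.

By Lemma~\ref{lem:generic}, we can choose $\tau$ with $w_\tau\in w+tK$. Then any inequality $\pm(a,-)\geq0$ with $a\in\Delta$ that holds at $w_\tau$ also holds at $w$. Hence $\theta_\tau(w)$ is nef by Theorem~\ref{thm:bm}(c).
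\end{proof}

\begin{theorem}\label{thm:mmp}
The statements of Theorem~\ref{intro:mmp} hold in Setup~\ref{setup}. Moreover, $M_\tau$ is the ample model of the unique class in $\FE(\wM_\sigma)$ that is $W_{\mathrm{Exc}}$-conjugate to $\theta_\sigma(w_\tau)$.
\end{theorem}

\begin{proof}
\textbf{Step 1.} A class on $M_\sigma$ is nef if and only if its pullback is nef. The hyperplane $a^\perp$ contains $V$ exactly when $a\in\QQ v+R_\QQ$. So (a) follows from Theorem~\ref{thm:bm}(c).

The isometry $\theta_\sigma\theta_\tau^{-1}$ preserves the positive cones. By Theorem~\ref{thm:markman}, we can write
\begin{equation}\label{eq:torelli}
g_*\theta_\tau=r^{-1}\theta_\sigma
\end{equation}
for a birational map $g\colon\wM_\tau\dashrightarrow\wM_\sigma$ and some $r\in W_{\mathrm{Exc}}(\wM_\sigma)$. This proves (b). Since $M_\tau$ is the ample model of $\theta_\tau(w_\tau)\in\FE(\wM_\tau)$, it also proves the last assertion.

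\textbf{Step 2.} Let $D$ be big, movable, and $\QQ$-Cartier on $M_\sigma$, and write $f_\sigma^*D=\theta_\sigma(w)$. This class is orthogonal to every $f_\sigma$-exceptional divisor. It pairs non-negatively with any other prime divisor $E$: a multiple of it has an effective representative not containing $E$, and distinct prime divisors pair non-negatively. It is the sum of an ample class and an effective class, so $w\in V^+$ and $\theta_\sigma(w)\in\FE(\wM_\sigma)$.

Let $U\subset V^+$ be the ample cone of $M_\sigma$, and choose $\tau$ as in Lemma~\ref{lem:nef}. For all $w'\in V$ near $w_\tau$, both $\theta_\sigma(w')$ and $g_*\theta_\tau(w')$ lie in $\FE(\wM_\sigma)$. They are conjugate by \eqref{eq:torelli}, so they are equal. Hence $g_*\theta_\tau=\theta_\sigma$ on $V$.

By the Fujiki relation, a big semiample class contracts a prime divisor if and only if the two are orthogonal. The ample cones of $M_\sigma$ and $M_\tau$ are open in $V$. So $f_\sigma$ and $f_\tau$ both contract exactly the prime divisors orthogonal to $V$. As $g$ is an isomorphism in codimension one, it descends to an isomorphism in codimension one $M_\sigma\dashrightarrow M_\tau$, which identifies the $\QQ$-Cartier divisors. The transform of $D$ is the nef and big class $\theta_\tau(w)$, so it is semiample. This proves (c).

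\textbf{Step 3.} Let $M'$ be as in (d), and apply (c) to the transform $D$ of an ample divisor on $M'$. The ample model of $D$ is $M'$, so we get a birational morphism $M_\tau\to M'$. The two varieties have the same $\QQ$-Cartier divisors, so an ample divisor on $M_\tau$ is a pullback. The morphism is thus finite, and hence it is an isomorphism. This proves (d).

Finally, let $w\neq0$ be an integral isotropic vector in the closure of $V^+$. By Lemma~\ref{lem:nef} and Theorem~\ref{thm:bm}(d), it defines a Lagrangian fibration on some $\wM_\tau$. The fibration contracts every curve contracted by $f_\tau$, so it factors through $M_\tau$. Conversely, a Lagrangian fibration on $M_\tau$ pulls an ample class back to a non-zero isotropic class. This proves (e).
\end{proof}

\section{Singular K3 surfaces and nodal cubic fourfolds}\label{sec:examples}

\subsection{K3 surfaces with ADE singularities}
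Let $\pi\colon X\to Y$ be as in (I), with exceptional curves $C_1,\dots,C_m$. Let $\beta,\omega\in\NS(Y)_\QQ$, with $\omega$ ample and $\omega^2>2$. By \cite{Lan24}, or \cite[Theorems 8.6, 9.8]{LM26}, the pair
\[\sigma_{\beta,\omega}\coloneqq(\Coh^{\beta,\omega}(Y),Z_{e^{\beta+\ii\omega}})\]
is a stability condition on $\Db(Y)$.

\begin{proposition}\label{prop:surface}
The functor $q=\pi_*$ satisfies Setup~\ref{setup} with $T_i=\cO_{C_i}(-1)[1]$, and each $\sigma_{\beta,\omega}$ is distinguished.
\end{proposition}

\begin{proof}
The functor $\pi_*$ is a Verdier localization by \cite[Theorem 2.14]{BKS18}. It is exact from the perverse heart ${}^{-1}\mathrm{Per}(X/Y)$ to $\Coh(Y)$, and its kernel there is the extension closure $\cN$ of the $T_i$ \cite[Section 3]{VdB04}. Under the McKay correspondence \cite{KV00}, $\cN$ consists of the finite length equivariant sheaves without invariants. These are the modules over the finite preprojective algebra. So (Q1) holds, and the perverse heart is compatible.

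The space $R^\perp_\QQ$ is spanned by the Mukai vectors of pullbacks of line bundles and of a smooth point. This gives (Q3).

Set $\Omega=e^{\beta+\ii\omega}$, and let $\delta=(r,c,s)$ be a root orthogonal to $\Omega$. By \eqref{eq:charge}, the Hodge index theorem, and $\omega^2>2$, we have $r=0$. Then $\pm c$ is effective with $\omega.c=0$, so $c\in R$ and $s=0$. Hence $\Omega\in\sP$.

By Lemma~\ref{lem:serre}(c), $\Coh^{\beta,\omega}(Y)$ lifts to a compatible heart $\cA$, which contains all $\cO_x$ by construction. By Lemma~\ref{lem:lift}, $\sigma_\epsilon=(\cA,Z_\Omega+\epsilon\eta)$ is a stability condition. Its central charge lies in $\sP_0^+(X)$, as in \eqref{eq:mass}. It remains to show $\sigma_\epsilon\in\Stab^\dagger(X)$.

Each $\cO_x$ is $\sigma_\epsilon$-semistable of phase $1$. The object $\pi_*\cO_x$ is simple, and $\Hom(T_i,\cO_x)=0$. So every proper quotient of $\cO_x$ in $\cA$ lies in $\cN$. Choose a linear form $\eta'$ with $\eta'(s_i)=-1$ and $\eta'(\cO_x)=0$, and deform the central charge by $\ii t\eta'$ for small $t>0$.

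By the local finiteness of walls \cite[Proposition 9.3]{Bri08}, only quotients of $\cO_x$ in $\cA$ can destabilize it. The proper quotients now have phase greater than $1$, so all $\cO_x$ become stable. We conclude by Theorem~\ref{thm:bridgeland}(b).
\end{proof}

\subsection{Nodal cubic fourfolds}
Let $Y$ and $\cD$ be as in (II). The surface $X\subset\PP^4$ is the intersection of a smooth quadric and a cubic. Let $h$ be its hyperplane class, and let $\mathcal S$ be the restriction of the spinor bundle, so that $v(\mathcal S)=(2,-h,2)$.

\begin{proposition}\label{prop:cubic}
Kuznetsov's categorical resolution $q\colon\Db(X)\to\cD$ satisfies Setup~\ref{setup} with $m=1$, $T_1=\mathcal S[1]$, and $\eta=\frac12\rk$.
\end{proposition}

\begin{proof}
The category $\cD$ is admissible of finite cohomological amplitude by \cite[Lemma 12.3]{LM26}. The Fourier--Mukai functor $q$ is constructed in \cite[Theorem 5.2]{Kuz10}. It is a Verdier localization by \cite[Theorem 5.8]{KS23}, and its kernel is generated by the spherical object $\mathcal S$ \cite{CGL23}. This gives (Q1), of type $A_1$.

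We claim that $\mathcal S$ is $\mu_h$-stable. The bundle $\mathcal S^\vee$ is globally generated of slope $3$, and $\rH^0(X,\mathcal S)=0$. So a rank one torsion-free quotient of $\mathcal S^\vee$ has at least two sections. An irreducible moving curve on $X$ has positive arithmetic genus. If its degree were at most $3$, it would be a plane cubic, and its plane would lie in the smooth quadric, which is impossible. Hence such a quotient has degree at least $4$, and the claim follows.

Set $\beta=-h/2$, which is not integral because $h^2=6$. The hyperplanes $(c-\beta)^\perp$ with $c\in\NS(X)$ and $(c-\beta)^2\geq-3/2$ are locally finite in the ample cone. Choose a rational ample class $\omega$ outside them, so close to $h$ that $\mathcal S$ is $\mu_\omega$-stable. Define $a_0>0$ by $a_0^2\omega^2=1/2$.

Let $a\geq a_0$, and let $\delta=(r,c,s)$ be a root with $r>0$ and $Z_{e^{\beta+\ii a\omega}}(\delta)\in\RR_{\leq0}$. By \eqref{eq:charge},
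\[r^2/2\leq r^2a^2\omega^2\leq2+(c-r\beta)^2\leq2 .\]
The choice of $\omega$ excludes $r=1$. So $r=2$, $a=a_0$, and $\delta=v(\mathcal S)$. No root of rank zero has zero central charge, as $\omega$ is ample.

Let $\Omega$ be obtained from $e^{\beta+\ii a_0\omega}$ by dividing the imaginary part by $a_0$. Then $\Omega$ is rational and lies in $\sP$. For $a>a_0$, the central charge $Z_{e^{\beta+\ii a\omega}}$ equals $Z_\Omega+\epsilon\eta$ with $\epsilon=(a^2-a_0^2)\omega^2$, up to rescaling the imaginary part. By Theorem~\ref{thm:bridgeland}(c), the heart $\Coh^{\beta,\omega}(X)$, which contains $\mathcal S[1]$, is $\Omega$-adapted. This gives (Q2).

The group $\Lambda/R$ is torsion-free of rank at least $2$, and it contains $R^\perp$ with index at most $2$. So $R^\perp_\QQ$ is spanned by vectors $u\in R^\perp$ with $u^2>0$ that are primitive in $\Lambda/R$. Lemmas~\ref{lem:generic} and \ref{lem:bn} do not use (Q3). Applying them to $u$, we get a perfect complex $P$ with $\chi(P,q(-))=-(u,v(-))$. This gives (Q3).
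\end{proof}

Theorems~\ref{intro:moduli} and \ref{intro:mmp} now follow from Theorems~\ref{thm:moduli} and \ref{thm:mmp}.

\subsection{Degenerations}
Let $\cY\to B$ be a flat projective family over a smooth curve, such that $Y=\cY_0$ is as in (I) and the other fibers are smooth K3 surfaces. Fix a relatively ample divisor $H$, and rational numbers $b$ and $a>0$ with $a^2H_t^2>2$. Set $\sigma_t\coloneqq\sigma_{bH_t,aH_t}$.

Up to a shear of the central charge, $\sigma_t$ is the tilt-stability condition of \cite{LM26} with parameters $b$ and $w=\frac12(a^2+b^2)-1/H_t^2>\frac12b^2$. By \cite[Theorems 8.6, 9.24, Corollary 9.27]{LM26}, stability is open in families, and the semistable objects with fixed rank, degree, and Euler characteristic have a good moduli space that is proper over $B$.

\begin{theorem}\label{thm:degeneration}
Let $v_t=(r,c_1(\cL_t),s)$ for a line bundle $\cL$ on $\cY$. Assume that $v_t^2>0$, that $\bv\coloneqq\bv_0$ is primitive, and that $\sigma_0$ is $\bv$-generic. After replacing $B$ by an \'etale neighborhood of $0$, the relative moduli space has an irreducible component whose normalization $\cM\to B$ is flat and proper, and satisfies:
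\begin{enumerate}
\item for $t\neq0$, $\cM_t$ is the moduli space of $\sigma_t$-stable objects of class $v_t$, and it is a projective hyper-K\"ahler manifold;
\item the scheme-theoretic fiber $\cM_0$ is isomorphic to $M^\nu_{\sigma_0}(\bv)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} By Proposition~\ref{prop:space}, $M_{\sigma_0}(\bv)$ is open and closed in the central fiber of the relative moduli space. By Stein factorization, after an \'etale base change it is the central fiber of an open and closed subspace $\cM'$. After shrinking $B$, all objects in $\cM'$ are stable.

The minuscule lift is $v=\pi^*v_0\in R^\perp$. Let $M^\circ\subset M_{\sigma_0}(\bv)$ be the image of $\wM^\circ$. By Lemma~\ref{lem:bn} and \eqref{eq:codim}, it is open, its complement has codimension at least $2$, and its objects $F$ are perfect.

For such $F$, Serre duality on $Y$ shows that the trace $\Ext^2(F,F)\to\rH^2(\cO_Y)$ is an isomorphism. The trace of the obstruction to deforming a perfect complex is the obstruction to deforming its determinant \cite{LO22}. Since $\rH^1(\cO_Y)=0$, the relative Picard scheme is unramified, so every deformation of $F$ has determinant $\cL$. The obstructions therefore vanish, and $\cM'\to B$ is smooth along $M^\circ$.

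Let $\cZ\subset\cM'$ be the irreducible component containing $M^\circ$, and let $\cM$ be its normalization. It dominates $B$, so it is flat.

\textbf{Step 2.} After shrinking $B$, for $t\neq0$ the fiber $\cZ_t$ is proper of dimension $v^2+2$, and it consists of $\sigma_t$-stable objects of class $v_t$. The vector $v_t$ is primitive, being a parallel transport of $v$ in a simultaneous resolution. The $\sigma_t$-stable objects of class $v_t$ form an open subset of $M_\tau(v_t)$, for a generic $\tau$ near $\sigma_t$. The latter space is irreducible of dimension $v^2+2$, so it equals $\cZ_t$. This proves (a).

\textbf{Step 3.} The fiber $\cM_0$ is a Cartier divisor in a normal space, so it is pure-dimensional and has no embedded points. It is finite over $M_{\sigma_0}(\bv)$, and it is isomorphic to it over $M^\circ$. Hence $\cM_0$ is integral, it is smooth in codimension one, and its normalization is $M^\nu_{\sigma_0}(\bv)$.

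The generic fiber of $\cM\to B$ has trivial canonical class, and all fibers are integral. So $K_{\cM}$ is linearly equivalent to a sum of fibers, and it is Cartier. The different on $M^\nu_{\sigma_0}(\bv)$ is zero, because $\cM\to B$ is smooth in codimension one on $\cM_0$. This variety has canonical singularities by Theorem~\ref{thm:moduli}.

By inversion of adjunction, the pair $(\cM,\cM_0)$ is plt, and so $\cM_0$ is normal \cite[Theorems 4.9, 4.16]{Kol13}. Both statements are \'etale local, so they apply to algebraic spaces. This proves (b).
\end{proof}

\end{document}
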